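# Cartan's formula and a short proof of the Grützmann–Michel–Xu quantization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grützmann, Michel and Xu constructed a Weyl quantization of degree 2 symplectic graded manifolds. They showed that it identifies Courant algebroid structures with skew-symmetric Dirac generating operators. We give short, self-contained proofs of both results. We define the Dirac operator by Cartan's formula $[D,u]=L_u$, and a single commutator identity then shows that $D^2$ is a function. This uses no symbol calculus, no adjoint, and no description of Courant algebroids by cubic Hamiltonians; that description comes out as a corollary. The adjoint property of the quantization reduces to a congruence between two linear forms.

## 1. Statements and previous work

### Setting

Let $(E,g)$ be a real pseudo-Euclidean vector bundle of even rank $r>0$ and any signature over an $n$-manifold $M$. Let $S$ be a spinor bundle, that is, a complex bundle of rank $N$ with $\operatorname{End}S\cong\mathbb{C}l(E)$. Sections $u,v,w$ of $E$ are identified with Clifford multiplications, so $uv+vu=g(u,v)$.

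Let $\mathcal D$ be the algebra of differential operators on $S$. It is $\mathbb Z_2$-graded by conjugation with the Clifford volume element, which is defined locally up to sign. Write $[\cdot,\cdot]$ for the supercommutator. Put $\mathcal D_k=0$ for $k<0$, and for $k\ge0$
$$\mathcal D_k=\{P\in\mathcal D:\ [P,u]\in\mathcal D_{k-1}\text{ for all }u\in\Gamma(E)\}.$$

Fix a connection on $TM$, a metric connection on $E$, and a connection on $S$ with $\nabla_X(u\psi)=(\nabla_Xu)\psi+u\nabla_X\psi$. The algebra of complex functions on $T^*[2]M\oplus E[1]$ is
$$\mathcal O=\Gamma(\operatorname{Sym}TM\otimes\Lambda E)\otimes\mathbb C,\qquad \deg E=1,\quad \deg TM=2.$$
Its Poisson bracket has degree $-2$ and is given by
$$\{X,f\}=Xf,\quad \{X,u\}=\nabla_Xu,\quad \{u,v\}=g(u,v),\quad \{X,Y\}=[X,Y]+R(X,Y).\tag{1}$$
Here $R(X,Y)$ is the bivector for which $\{R(X,Y),\cdot\}$ is the curvature of $E$.

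The Weyl quantization of [GMX] is defined as follows. Let $\gamma:\Lambda E\otimes\mathbb C\to\operatorname{End}S$ be antisymmetrization. For a complex section $F$ of $\operatorname{Sym}^mTM\otimes\Lambda^\kappa E$, regard $a=\gamma F$ as an $\operatorname{End}S$-valued polynomial on $T^*M$. Choose $t$ with $t^2=\hbar/\mathrm i$ and set
$$(WQ_\hbar(F)\psi)(x)=\frac{t^\kappa}{(2\pi\hbar)^n}\int_{T_x^*M\times T_xM}e^{-\mathrm i\langle p,y\rangle/\hbar}\,\tilde a(y/2,p)\,\tilde\psi(y)\,\chi(y)\,dp\,dy.\tag{2}$$
A tilde denotes the value at $\exp_xy$, transported back to $x$ along the geodesic. The cutoff $\chi$ equals $1$ near $0$. For $\hbar>0$ the result is a monomial in $t$ (see §4), and this defines it for all $\hbar\in\mathbb C^\times$. Let $W$ be its value at $t=1$.

In the **twisted case**, $S$ is replaced by the spinor bundle
$$\mathbb S=S\otimes(\det S^*)^{1/N}\otimes|\Lambda^nT^*M|^{1/2},$$
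assumed to exist, with its induced connection. Then $\mathcal D$ has a canonical conjugation $P\mapsto\bar P$ and adjoint $P\mapsto P^*$, constructed in §2. In this case we take a connection on $TM$ for which
$$\mathcal L_X\mu=\nabla_X\mu+(\operatorname{tr}\nabla X)\mu\quad\text{for all densities }\mu.\tag{T}$$
Every torsion-free connection qualifies. This identity is also used in [GMX], and §6 shows that it is necessary.

A *pre-Courant structure* consists of a bundle map $\rho:E\to TM$ and an $\mathbb R$-bilinear operation $\circ$ on $\Gamma(E)$ such that
$$u\circ(fv)=f\,u\circ v+(\rho(u)f)v,\qquad \rho(u)g(v,w)=g(u\circ v,w)+g(v,u\circ w),$$
$$u\circ v+v\circ u=d_E\,g(u,v).$$
Here $d_Ef\in\Gamma(E)$ is defined by $g(d_Ef,u)=\rho(u)f$. Write $\operatorname{ad}_u=u\circ(\cdot)$. The structure is *Courant* if
$$J(u,v):=\operatorname{ad}_{u\circ v}-[\operatorname{ad}_u,\operatorname{ad}_v]$$
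vanishes. The rank of $\rho$ need not be constant. An odd operator $D$ *generates* the structure if
$$[[D,u],f]=\rho(u)f,\qquad [[D,u],v]=u\circ v.$$

### The two main theorems of [GMX]

**Theorem A (quantization).**

(a) The $\mathcal D_k$ form an increasing exhaustive filtration with $\mathcal D_k\mathcal D_l\subset\mathcal D_{k+l}$ and $[\mathcal D_k,\mathcal D_l]\subset\mathcal D_{k+l-2}$. There is a unique isomorphism of graded Poisson algebras $\operatorname{gr}\mathcal D\to\mathcal O$ fixing functions and sections of $E$. It sends the class of $\nabla_X$ to $X$. Write $\sigma_k:\mathcal D_k\to\mathcal O_k$ for the resulting symbol maps.

(b) The map $WQ_\hbar:\mathcal O\to\mathcal D$ is a linear isomorphism, independent of $\chi$. For $F\in\mathcal O_k$, the operator $WQ_\hbar(F)$ equals $t^kW(F)$, lies in $\mathcal D_k$, has parity $k$, and has symbol $t^kF$. For all $F,G\in\mathcal O$,
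$$[WQ_\hbar F,WQ_\hbar G]=\tfrac{\hbar}{\mathrm i}\,WQ_\hbar\{F,G\}+O(\hbar^2).$$
The remainder is a finite sum $\sum_{j\ge2}(\hbar/\mathrm i)^jWQ_\hbar(H_j)$ with the $H_j$ independent of $\hbar$.

(c) In the twisted case, for $F\in\mathcal O_k$,
$$\overline{W(F)}=W(\bar F),\qquad W(F)^*=(-1)^{\lfloor k/2\rfloor}W(\bar F).$$

**Theorem B (Dirac generating operators).** Assume the twisted case.

(a) Every pre-Courant structure is generated by exactly one real, odd, skew-adjoint operator $D$. This operator lies in $\mathcal D_3$. The structure is Courant if and only if $D^2$ is a function.

(b) $W$ maps the real elements of $\mathcal O_3$ bijectively onto the real, odd, skew-adjoint elements of $\mathcal D_3$. Each $D=W(\Theta)$ generates a pre-Courant structure, namely
$$\rho(u)f=\{\{\Theta,u\},f\},\qquad u\circ v=\{\{\Theta,u\},v\}.$$
Its square is a function if and only if $\{\Theta,\Theta\}=0$.

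Thus Courant structures, Hamiltonian generating functions $\Theta$ and skew-symmetric Dirac generating operators $D$ are in bijection, with $D=W(\Theta)$. The convention $\sigma_3(D)\ne0$ in [GMX] only excludes the zero structure.

Theorem A comprises Theorems 3.9 and 4.9 and Proposition 4.12 of [GMX]. Theorem B comprises Theorem 5.6 and Lemma 5.7.

### Previous proofs and what is new

Dirac generating operators are due to Alekseev–Xu [AX] and Ševera [S, Letter 6]. Cortés–David [CD] give a self-contained computational treatment for regular Courant algebroids of neutral signature. The recent account of Fang–Qi [FQ] follows [CD] and [GMX].

The shortest proof of Theorem B(a) that I know is Ševera's, presented in [SV, §6] and adapted in [GMX]. It lifts $\Theta$ to an operator and uses a transposition to kill the degree 2 part of the square. That step is brief, but it rests on three results:

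1. the Roytenberg–Ševera correspondence between Courant structures and solutions of $\{\Theta,\Theta\}=0$ [R; S, Letter 7];
2. the Poisson isomorphism $\operatorname{gr}\mathcal D\cong\mathcal O$;
3. the transposition and its action on $\operatorname{gr}\mathcal D$.

**The main simplification** is that §3 constructs $D$ and proves that $D^2$ is a function without any of these three. It also uses no connection and never expands $D^2$. The involutions enter only to recognize $D$ as the unique real skew-adjoint generator. Result 1, an input to the proofs in [SV] and [GMX], becomes a consequence of Theorem B.

For Theorem A, the only proof I know is that of [GMX]; Keller–Waldmann [KW] construct a star product on $\mathcal O$ by Fedosov's method. The proof in [GMX] compares (2) with the flat calculus on normal neighbourhoods, classifies parallel spinor pairings, and changes variables along the geodesic flow in an oscillatory integral. Here (2) is replaced at once by a finite sum. The adjoint formula then follows in all degrees from the congruence
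$$z_3+\tfrac12z_2\equiv-(z_1+\tfrac12z_2)\pmod{z_1+z_2+z_3}.$$

Several ingredients are known:

- For scalar symbols, the finite sum is the Weyl ordering of Bordemann–Neumaier–Waldmann [BNW], who obtain adjoints by inductive integration by parts.
- Lie derivatives of spinors are standard; see [DV] for Courant algebroids.
- The local expression (9) for $D$ is the familiar one; compare [AX, SV].
- Cartan's formula is classical for the de Rham differential. Using it to show that a square is central is modelled on the quantum Weil algebra of Alekseev–Meinrenken [AM].

I have not found the argument of §3 for general Courant algebroids in the literature. I have not seen the unpublished manuscript [AX], or the work of Li-Bland and Meinrenken mentioned in [GMX]. No result from the papers cited is used in the proofs below.

## 2. Charts, Lie derivatives and involutions

All constructions are local, and we use cutoff functions tacitly to pass between local and global sections. Repeated indices are summed.

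Choose coordinates $x^i$ and a local orthonormal frame $e_a$ of $E$, with dual frame $e^a=\pm e_a$. The frame identifies the fibres of $\mathbb Cl(E)$ with a fixed matrix algebra $C=\operatorname{End}S_0$. By Schur's lemma, $\operatorname{Hom}_C(S_0,S)$ is a line bundle. A nonvanishing local section of it trivializes $S$ so that the $e_a$ are constant matrices. We call these data a *chart*.

In a chart every operator has a unique expression
$$P=\sum_{I,\alpha} f_{I\alpha}\,e_I\,\partial^\alpha,\tag{3}$$
where the $e_I$ are the increasing products of the $e_a$. A term has parity $|I|$.

A chart for $S$ gives one for $\mathbb S$: use $|dx|^{1/2}$ and a local $N$-th root of the induced frame of $\det S^*$.

**Lemma 1.** If $[P,u]=0$ for all $u$, then $P$ is a function. If $P$ is also odd, then $P=0$.

*Proof.* The bracket $[e_I,e^a]$ is $\pm e_{I\setminus a}$ if $a\in I$, and $0$ otherwise. So only $I=\emptyset$ occurs in (3). Then $0=[P,fe_1]=[P,f]e_1$. Thus $P$ is a scalar operator commuting with all functions. ∎

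**Lie derivatives.** A *derivation* of $(E,g)$ over a vector field $X$ is a linear operator $A$ on $\Gamma(E)$ with
$$A(fu)=fAu+(Xf)u,\qquad Xg(u,v)=g(Au,v)+g(u,Av).$$
A *lift* of $A$ is an operator $\lambda$ on $S$ with $\lambda f-f\lambda=Xf$ and $\lambda u-u\lambda=Au$. In a chart the lifts are exactly
$$\lambda=X+q_A+h,\qquad q_A=-\tfrac12\,g(Ae_b,e_c)\,e^be^c,\tag{4}$$
where $h$ is a function. Indeed $[q_A,e_a]=Ae_a$, and two lifts differ by a central endomorphism. The coefficients of $q_A$ are skew, so $q_A$ is traceless.

The lift (4) induces $X+Nh$ on $\det S$. It therefore induces $X+q_A$ on $S\otimes(\det S^*)^{1/N}$. This operator does not depend on the lift, so it is globally defined. Combining it with the Lie derivative of half-densities gives a canonical operator $L_A$ on $\mathbb S$. In a chart,
$$L_A=\ell_X+q_A,\qquad \ell_X=X^i\partial_i+\tfrac12(\partial_iX^i).\tag{5}$$
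It satisfies
$$[L_A,f]=Xf,\qquad [L_A,u]=Au,\qquad [L_A,L_B]=L_{[A,B]}.\tag{6}$$
For the last identity, let $B$ lie over $Y$. Both sides lift $[A,B]$, so they differ by a function. Both equal $\ell_{[X,Y]}$ plus a traceless matrix, so this function is zero.

**Involutions.** In a chart for $\mathbb S$, define $\bar P$ by conjugating the coefficients in (3). Define $P^*$ as the tensor product of two maps: the antilinear anti-automorphism of $C$ fixing the $e_a$, and the formal adjoint of scalar operators with respect to $dx$. These are antilinear involutions, the first an automorphism and the second an anti-automorphism. Both conjugate functions, and by (5)
$$\bar u=u^*=u,\qquad \overline{L_A}=L_A,\qquad L_A^*=-L_A.\tag{7}$$

Functions, sections of $E$ and the $L_A$ generate $\mathcal D$ locally, since $\partial_i$ is itself some $L_A$. These generators are defined without charts. So (7) shows that both involutions are independent of the chart, and hence global.

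The induced covariant derivative $\nabla_X$ on $\mathbb S$ differs from $L_{\nabla_X}$ only on the half-density factor, so it is real. Under (T) it equals $L_{\nabla_X}-\frac12\operatorname{tr}\nabla X$, whence $\nabla_X^*=-\nabla_X-\operatorname{tr}\nabla X$. Our involutions therefore agree with those of [GMX] on generators.

## 3. Cartan's formula: proof of Theorem B(a)

Fix a pre-Courant structure. Each $\operatorname{ad}_u$ is a derivation over $\rho(u)$. Put $L_u=L_{\operatorname{ad}_u}$.

**Proposition 2.** There is exactly one odd operator $D$ on $\mathbb S$ such that
$$[D,u]=L_u\quad\text{for all }u\in\Gamma(E).$$

*Proof.* Lemma 1 gives uniqueness on every open set, so it suffices to construct $D$ in a chart. The first and third axioms give
$$(fu)\circ v=f\,u\circ v+g(u,v)\,d_Ef-g(d_Ef,v)\,u.$$
Insert this in (4) and (5), and use the Clifford relation $\rho(u)f=(d_Ef)u+u(d_Ef)$. We get
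$$L_{fu}=fL_u+\tfrac12\rho(u)f+\tfrac12\big((d_Ef)u-u(d_Ef)\big)=fL_u+(d_Ef)u.\tag{8}$$

Since the $g(e_a,e_b)$ are constant, the second and third axioms make $c_{abc}=g(e_a\circ e_b,e_c)$ totally skew. Set
$$D=e^a\,\ell_{\rho(e_a)}-\tfrac16\,c_{abc}\,e^ae^be^c.\tag{9}$$
Then $[D,f]=d_Ef$ and
$$[D,e_a]=\ell_{\rho(e_a)}-\tfrac12c_{abc}e^be^c=L_{e_a}.$$
By (8), $[D,fe_a]=(d_Ef)e_a+fL_{e_a}=L_{fe_a}$. ∎

By (6), $D$ generates the given structure. It lies in $\mathcal D_3$ because $[[[D,u],v],w]=g(u\circ v,w)$ is a function.

**The square.** We have $[D^2,u]=[D,[D,u]]=[D,L_u]$. Hence, by (6),
$$[[D^2,u],v]=[D,[L_u,v]]-[L_u,[D,v]]=L_{u\circ v}-[L_u,L_v]=L_{J(u,v)}.\tag{10}$$
If $J=0$, Lemma 1 shows first that the odd operator $[D^2,u]$ vanishes, and then that $D^2$ is a function. Conversely, (10) gives $[[[D^2,u],v],w]=J(u,v)w$. Therefore
$$J=0\iff D^2\text{ is a function}\iff D^2\in\mathcal D_2.\tag{11}$$

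**Normalization.** By (9), $D$ is real. It is skew-adjoint because $\ell_X^*=-\ell_X$, and reversing three anticommuting factors changes the sign.

Let $D'$ be another real, odd, skew-adjoint generator, and put $P=D'-D$. Then $[[P,u],v]=0$ for all $v$, so $Pu+uP$ is a function by Lemma 1. It is real and skew-adjoint, hence zero. Lemma 1 now gives $P=0$. This proves Theorem B(a). ∎

## 4. Proof of Theorem A

### A finite formula

Let $F$ and $a=\gamma F$ be as in (2), so that $F$ has degree $k=2m+\kappa$. Write $a=a^{i_1\dots i_m}p_{i_1}\cdots p_{i_m}$ with symmetric coefficients. By Fourier inversion, (2) equals
$$t^{k}\,\partial_{y^{i_1}}\cdots\partial_{y^{i_m}}\Big(\tilde a^{\,i_1\dots i_m}(y/2)\,\tilde\psi(y)\Big)\Big|_{y=0}.$$
This is independent of $\chi$, and it shows that $WQ_\hbar(F)=t^kW(F)$.

Since $s\mapsto\exp_x(sy)$ is a geodesic,
$$\frac{d^j}{ds^j}\Big|_{s=0}\tilde\psi(sy)=(\nabla^j\psi)(y,\dots,y).$$
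So the partial derivatives of $\tilde\psi$ at $0$ are symmetrized covariant derivatives, and the same holds for $\tilde a$. The symmetrization can be omitted, because all derivative indices are contracted with symmetric ones. The Leibniz rule gives
$$W(F)\psi=\sum_{j=0}^m\binom mj2^{-j}\,(\delta^ja)\cdot\nabla^{m-j}\psi,\qquad (\delta a)^{i_2\dots i_m}=\nabla_ia^{i\,i_2\dots i_m},\tag{12}$$
where the dot denotes full contraction. Since $\gamma$ is parallel, $\delta^ja=\gamma(\delta^jF)$ with $\delta^jF\in\mathcal O_{k-2j}$.

### Parts (a) and (b)

**The filtration.** In a chart, give the term $fe_I\partial^\alpha$ the weight $|I|+2|\alpha|$. Its parity is its weight modulo 2. The weight of an operator is the largest weight of its nonzero terms.

The only nonzero brackets among the generators are $[e_a,e_b]=g(e_a,e_b)$ and $[\partial_i,f]=\partial_if$, and each lowers weight by two. So weight filters the algebra, and supercommutators lower it by at least two. The associated graded algebra is the free supercommutative algebra, over functions, on the classes $\xi_a$ of $e_a$ and $\pi_i$ of $\partial_i$.

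The proof of Lemma 1 also works in this Poisson algebra:

> (∗) If $\{H,u\}=0$ for all $u$, then $H$ has degree $0$.

Indeed, $\{H,\xi_a\}=0$ makes $H$ independent of the $\xi_a$. Then $0=\{H,x^i\xi_1\}=(\partial H/\partial\pi_i)\xi_1$.

Hence, if $P$ has weight $l\ge1$, every $[P,u]$ has weight at most $l-1$, with equality for some $u$. By induction, $\mathcal D_k$ consists of the operators of weight at most $k$ in every chart. An operator of order $m$ has weight at most $2m+r$. This proves the assertions about the filtration.

**Symbols.** By (4), $\nabla_i=\partial_i+q_i+h_i$, with $q_i$ quadratic in the $e_a$. So $\nabla_i$ is even and has weight 2. The components of $\nabla^j$ are the products $\nabla_{i_1}\cdots\nabla_{i_j}$, plus shorter such products with real scalar coefficients.

Write $p_i\in\mathcal O_2$ for the coordinate vector fields. For a monomial $F=fe_Ip^\alpha$ of degree $k$, formula (12) shows that $W(F)$ has parity $k$ and
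$$W(F)\equiv fe_I\nabla_1^{\alpha_1}\cdots\nabla_n^{\alpha_n}\pmod{\mathcal D_{k-2}}.$$
On leading terms, $W$ is thus the substitution
$$e_a\mapsto\xi_a,\qquad p_i\mapsto\pi_i+q_i(\xi).$$
This substitution is triangular, so it is an algebra isomorphism $\mathcal O\to\operatorname{gr}\mathcal D$. Therefore $W:\mathcal O_{\le k}\to\mathcal D_k$ is bijective in each chart. The local inverses agree on overlaps by uniqueness, so $W$ is bijective on $M$. Let $\sigma_k(P)$ be the degree $k$ part of $W^{-1}P$.

The resulting isomorphism $\operatorname{gr}\mathcal D\to\mathcal O$ is Poisson, as can be checked on generators. The first three relations in (1) are immediate. For the fourth, $[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ lifts the curvature of $E$, so by (4) it equals $\gamma R(X,Y)$ plus a function.

Two graded Poisson isomorphisms that agree in degrees $0$ and $1$ agree in all degrees, by induction and (∗). This proves (a).

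**Commutators.** Let $F\in\mathcal O_k$ and $G\in\mathcal O_l$. By (a), the operator $[WF,WG]-W\{F,G\}$ lies in $\mathcal D_{k+l-3}$. It has parity $k+l$, so it equals $\sum_{j\ge2}W(H_j)$ with $H_j\in\mathcal O_{k+l-2j}$. Multiplying by $t^{k+l}$ completes the proof of (b).

### Part (c)

On $\mathbb S$ the $\nabla_i$ are real, so (12) gives $\overline{W(F)}=W(\bar F)$.

For the adjoint, work in a chart. The anti-automorphism $*$ of $\operatorname{End}S_0$ differs from the Hermitian transpose by an automorphism, which is inner. So it is the adjoint for some nondegenerate sesquilinear form on $S_0$. This form gives a density-valued pairing on $\mathbb S$ over the chart, and for compactly supported sections
$$\int\langle\phi,P\psi\rangle=\int\langle P^*\phi,\psi\rangle.$$
The pairing is parallel, because $q_i^*=-q_i$ and $h_i$ is now the connection form of the half-densities.

Fix $\phi$, $\psi$ and $a$. Define a linear functional $\Phi$ on homogeneous polynomials of degree $m$ in three commuting variables by
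$$\Phi(z_1^iz_2^jz_3^l)=\int\big\langle\nabla^i\phi,\ (\delta^ja)\,\nabla^l\psi\big\rangle,\qquad i+j+l=m.$$
The $m-j$ indices of $\delta^ja$ are contracted with the $i+l$ derivative indices.

If instead $i+j+l=m-1$, the integrand has one free index and is a compactly supported vector density $Y$. By (T) and Stokes' theorem, $\int\nabla_sY^s=0$. By the Leibniz rule, this says
$$\Phi\big((z_1+z_2+z_3)\,z_1^iz_2^jz_3^l\big)=0.$$
So $\Phi$ vanishes on multiples of $z_1+z_2+z_3$. Write $W_a$ for the operator (12). Since $\delta$ commutes with $*$,
$$\int\langle\phi,W_a\psi\rangle=\Phi\big((z_3+\tfrac12z_2)^m\big)=(-1)^m\,\Phi\big((z_1+\tfrac12z_2)^m\big)=(-1)^m\int\langle W_{a^*}\phi,\psi\rangle.$$
Finally, $a^*=(-1)^{\lfloor\kappa/2\rfloor}\gamma\bar F$ and $m+\lfloor\kappa/2\rfloor=\lfloor k/2\rfloor$. This proves (c). ∎

## 5. Proof of Theorem B(b)

By Theorem A, a real odd element of $\mathcal D_3$ is uniquely $W(\Theta)+u$, with $\Theta\in\mathcal O_3$ and $u\in\Gamma(E)$ real. The first summand is skew-adjoint and the second is self-adjoint. This gives the bijection.

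Let $D=W(\Theta)$. By weight, parity and reality, $[[D,u],f]$ is a real function, while $[D,f]$ and $[[D,u],v]$ are sections of $E$. These operators equal their symbols, so
$$[[D,u],f]=\{\{\Theta,u\},f\},\qquad [[D,u],v]=\{\{\Theta,u\},v\}.$$

The commutator with the even operator $[D,u]$ is a derivation of $\mathcal D$, which gives the first two pre-Courant axioms. The Jacobi identity for supercommutators gives
$$[[D,u],f]=g([D,f],u),\qquad [[D,u],v]+[[D,v],u]=[D,g(u,v)].$$
Thus $\rho$ is a bundle map, $d_Ef=[D,f]$, and the third axiom holds.

By Theorem B(a), $D$ is the operator of Proposition 2 for this structure. Now $\{\Theta,\Theta\}=2\sigma_4(D^2)$, and $D^2$ is even. So $\{\Theta,\Theta\}=0$ if and only if $D^2\in\mathcal D_2$. By (11), this holds if and only if $D^2$ is a function. ∎

## 6. Condition (T) is necessary

For an arbitrary connection on $TM$ with torsion $T$, put $\tau(X)=\operatorname{tr}T(X,\cdot)$. On densities,
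$$\mathcal L_X=\nabla_X+\operatorname{tr}\nabla X+\tau(X),$$
so (T) says that $\tau=0$. By (12),
$$W(X)=\nabla_X+\tfrac12\operatorname{tr}\nabla X=L_{\nabla_X}-\tfrac12\tau(X).$$
By (7), this is skew-adjoint only if $\tau(X)=0$. Hence Theorem A(c) holds exactly for the connections satisfying (T). Theorems A(a), A(b) and B(a) do not need (T).
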